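# Delocalization versus Lattice Pinning: Exact Strong-blockade Asymptotics of Bosonic Optical Lattice Systems at Near-resonant Rydberg Dressing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itinerant bosons coupled to a Rydberg state have been predicted to form a devil's staircase of density waves and supersolids, with the excitations pinned to single lattice sites. These predictions rest on a Hartree decoupling of the van der Waals interaction $V$. We derive rigorous large-$V$ results for the square lattice without this decoupling. For a chemical potential below the ground-state band, the leading energy is exactly that of static atoms in the plane, with the hopping $J$ entering only through two parameter shifts. This yields a closed equation of state near the vacuum and a diverging number of atoms per excitation at the band edge. Above the band edge the dressing energy scales as $V^{-1/7}$, which no Hartree state can reach. On both sides, at any fixed $J>0$, pinning to single sites disappears as $V$ grows. At low filling a hopping $J\gg V^{-1/3}$ suffices.

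---

Rydberg excitations in optical lattices interact over many lattice constants, and their spatial ordering has been imaged in the frozen gas [1]. For itinerant atoms near resonance, supersolid order was first found with nearest-neighbour interactions [2]. Geißler, Vasić and Hofstetter [3] included the full van der Waals (vdW) tail within real-space bosonic dynamical mean-field theory (RB-DMFT). They obtained a staircase of density waves which continues into a series of supersolids. Later work addressed excitation spectra [4], the triangular lattice [5] and Rydberg $p$-states [6]. All of these studies treat the vdW term at the mean-field level. A two-atom benchmark in [6] shows deviations from this approximation near resonance.

Correlations are better understood in other settings. Blockaded atoms form superatoms with an enhanced Rabi frequency [7], which leads to scaling laws for frozen gases [8] and dressed condensates [9]. Weak dressing produces droplet crystals [10]. In one dimension, commensurate Rydberg crystals melt through a floating phase [11,12]. We are not aware of a controlled treatment of these correlations for the itinerant two-dimensional model of [3].

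## I. System

In this work we analyze that model for a large blockade radius. We first introduce a "frozen" model which retains all correlations, and solve it near the vacuum, Eq. (12). We then determine the energy at finite hopping, Eqs. (13) and (15). Finally we derive the loss of lattice pinning, Eqs. (20) and (21), and the failure of the Hartree approximation, Eq. (22).

Energies are given in units of the Rabi frequency $\Omega$ and lengths in lattice constants. On an $L\times L$ square with open boundaries,

$$H=H_0+\sum_i\Big[\lambda U\hat n^g_i\hat n^e_i-(\mu+\Delta)\hat n^e_i-\tfrac12\big(\hat b^\dagger_{g,i}\hat b_{e,i}+\text{h.c.}\big)\Big]+H_{vdW},\tag{1}$$

$$H_0=-J\sum_{\langle ij\rangle}\big(\hat b^\dagger_{g,i}\hat b_{g,j}+\text{h.c.}\big)+\sum_i\Big[\tfrac U2\hat n^g_i(\hat n^g_i-1)-\mu\hat n^g_i\Big],\qquad H_{vdW}=V\sum_{i<j}\frac{\hat n^e_i\hat n^e_j}{|i-j|^6}.$$

As in [3], Rydberg atoms do not hop. Their on-site repulsion is taken to be infinite, so that $\hat n_i^e\in\{0,1\}$. We assume $J\ge0$, $U>0$ and $1\le\lambda<\infty$. The sign of $\hat b_e$ has been chosen to make all off-diagonal Fock-basis matrix elements nonpositive.

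Let $E_L$ be the lowest eigenvalue and $e=\lim E_L/L^2$. By a *ground state* we mean any sequence of states, pure or mixed, with $\langle H\rangle-E_L=o(L^2)$. This includes symmetry-broken states of any period. We write $\rho_i^\sigma=\langle\hat n_i^\sigma\rangle$, denote any limit point of its spatial average by $\bar n_\sigma$, and set $\bar n=\bar n_g+\bar n_e$. Pinning is measured by

$$q=\limsup_{L\to\infty}\frac{\sum_i(\rho_i^e)^2}{\sum_i\rho_i^e},\tag{2}$$

the mean Rydberg occupation of the site on which an excitation is found. For the strongly dressed crystals of [3], $q$ is of order one.

The limit $L\to\infty$ is taken first, and $V$ is then assumed to be large. The symbols $c,C$ denote positive constants independent of $L$ and $V$. We write $x\asymp y$ for $cy\le x\le Cy$, and $x_+=\max(x,0)$.

The natural parameters are

$$\alpha=-(\mu+4J),\qquad\delta=\Delta-4J.$$

Dropping nonnegative on-site and boundary terms gives

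$$H\ge K+H_{fr},\qquad K=J\sum_{\langle ij\rangle}(\hat b_{g,i}-\hat b_{g,j})^\dagger(\hat b_{g,i}-\hat b_{g,j})\ge0,\tag{3}$$

$$H_{fr}=\sum_i\Big[\alpha(\hat n_i^g+\hat n_i^e)-\delta\hat n_i^e-\tfrac12\big(\hat b^\dagger_{g,i}\hat b_{e,i}+\text{h.c.}\big)\Big]+H_{vdW}.$$

For $\alpha>0$, completing the square in $\hat b_g$ yields

$$H\ge H_{vdW}-\delta_*\sum_i\hat n_i^e,\qquad\delta_*=\delta-\alpha+\frac1{4\alpha}.\tag{4}$$

The vacuum is thus a ground state for $\delta_*\le0$. The opposite condition $\delta_*>0$ is equivalent to

$$\varepsilon=\tfrac12(\delta+\omega)-\alpha>0,\qquad\omega=\sqrt{1+\delta^2},$$

where $-\varepsilon$ is the bottom of the dressed single-particle band. Whenever $\alpha>0$, we assume $\delta_*>0$ from now on.

## II. "Frozen" limit model

For $\alpha>0$, consider static two-level atoms at arbitrary points $X=(x_1,\dots,x_N)$ of the plane,

$$H_X=\sum_k\big(\alpha-\delta\hat n_k-\tfrac12\hat\sigma_k^x\big)+\sum_{k<l}v_{kl}\hat n_k\hat n_l,\qquad v_{kl}=|x_k-x_l|^{-6}.\tag{5}$$

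Atoms may coincide, in which case their simultaneous excitation is excluded. Let $E(X)$ be the lowest eigenvalue, and let $\mathcal E_S$ be its minimum over all $N$ and all $X$ in a square of side $S$. We define

$$F(\alpha,\delta)=-\lim_{S\to\infty}\mathcal E_S/S^2.$$

Since the interaction is repulsive,

$$E(X\cup Y)\ge E(X)+E(Y).\tag{6}$$

Hence $\mathcal E_{S'}\ge\lceil S'/S\rceil^2\mathcal E_S$, and the limit exists.

We need two local properties of the minimizers. First, let $Y$ consist of $N$ atoms in a set of diameter at most one. If $m$ is the mean number of excitations, the Cauchy–Schwarz and Jensen inequalities give

$$\langle H_Y\rangle\ge\alpha N-\sqrt{Nm}-\delta m+\tfrac12m(m-1)\ge\tfrac12\alpha N-C.$$

There is therefore an integer $M(\alpha,\delta)$ such that

$$E(Y)\ge\alpha N/4\quad\text{for }N>M.\tag{7}$$

By (6), removing such a group lowers the energy. Only bounded $N$ thus matters for $\mathcal E_S$, and a minimizer exists by lower semicontinuity. Again by (6), every subset of a minimizer has nonpositive energy. In particular, a minimizer has at most $M$ atoms in any set of unit diameter.

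Second, close pairs are rarely excited. Let $\psi$ be a ground state of $H_X$, and set $A=\hat\sigma_k^-\hat n_l$ and $P=\langle\hat n_k\hat n_l\rangle=\|A\psi\|^2$. Both $A$ and $A^\dagger A$ preserve the allowed configurations. Removing excitation $k$ while $l$ is excited changes the diagonal energy by at most $\delta-v_{kl}$. The commutator of $A$ with the Rabi term has norm at most two. So

$$0\le\langle A\psi,(H_X-E)A\psi\rangle=\langle A\psi,[H_X,A]\psi\rangle\le(\delta-v_{kl})P+2\sqrt P.$$

Together with $P\le1$, this gives

$$\langle\hat n_k\hat n_l\rangle\le C|x_k-x_l|^{12}.\tag{8}$$

To evaluate $F$ we use two bounds for $N$ points in a square of side $S$ (Appendix A):

$$\sum_{k<l}v_{kl}\ge c\,\frac{N^4-1}{S^6},\tag{9a}$$

$$\sum_{k<l}v_{kl}\ge c_\triangle\frac{N^4}{S^6}-o(S^2)\quad\text{for }N=O(S^2),\qquad c_\triangle=\frac{\pi^3\zeta(3)}{18}.\tag{9b}$$

The second bound is attained by the triangular lattice. It follows from the recently proved universal optimality of that lattice [13], and is needed only for numerical prefactors. With $\kappa=\frac34(4c_\triangle)^{-1/3}\approx0.371$, one has $\max_\rho(x\rho-yc_\triangle\rho^4)=\kappa x^{4/3}y^{-1/3}$ for $x,y>0$.

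As a trial state, place $w$ atoms on each point of a triangular lattice. Let each group share one symmetric excitation with probability $p$. This gives the lower bound in

$$\kappa\sup_{w\in\mathbb N,\;0<p\le1}p^{-2/3}\Big[\sqrt{wp(1-p)}+\delta p-\alpha w\Big]_+^{4/3}\le F\le\kappa\,\delta_*^{4/3}.\tag{10}$$

The upper bound follows from (9b), since (4) also holds for $H_X$. In particular $F>0$. As $\alpha\to0$ at fixed $\delta$, the choice $p=1/3$, $w=\lceil1/(18\alpha^2)\rceil$ yields

$$\big(\tfrac4{27}\big)^{2/3}-o(1)\le\frac{(4\alpha)^{4/3}F}{\kappa}\le1+o(1).\tag{11}$$

Near the vacuum, $\varepsilon\to0$ at fixed $\delta$, the leading term can be found exactly. The lower dressed state of an atom has energy $-\varepsilon$ and Rydberg probability $p_0=(1+\delta/\omega)/2$. Let $Q_k$ project onto the upper dressed state, which lies higher by $\omega$. The operator $\hat n_k\hat n_l-p_0^2$ has norm at most one and zero expectation in the product of the lower states. Therefore, for every $t>0$,

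$$\hat n_k\hat n_l\ge p_0^2-1/t-(t+1)(Q_k+Q_l).$$

We first apply this to a single pair of atoms from a minimizer, with $t=2/p_0^2$ and with $v_{kl}$ lowered to $v'=\min(v_{kl},\omega/(t+1))$. The pair has nonpositive energy, so $0\ge-2\varepsilon+p_0^2v'/2$. For small $\varepsilon$ this forces $v_{kl}\le4\varepsilon/p_0^2$.

All atoms are thus separated by at least $c\varepsilon^{-1/6}$, and $\sum_lv_{kl}\le C_1\varepsilon$. We now apply the inequality to all pairs, with $t+1=\omega/(C_1\varepsilon)$. The $Q_k$ terms are absorbed by the gap $\omega$, leaving

$$E(X)\ge-\varepsilon N+(p_0^2-C\varepsilon)\sum_{k<l}v_{kl}.$$

Combining this with (9b), and using (10) at $w=1$, $p=p_0$, we obtain

$$F=\kappa\,p_0^{-2/3}\varepsilon^{4/3}\,[1+O(\varepsilon)].\tag{12}$$

## III. Itinerant case

### A. Chemical potential below the band

For $\alpha>0$ and $0\le J\le J_0$, with any fixed $J_0$, we now show that

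$$\boxed{\;0\le e+F(\alpha,\delta)\,V^{-1/3}\le C\big(\sqrt J\,V^{-1/2}+V^{-2/3}\big)\;}\tag{13}$$

where $C$ depends only on $\alpha$, $\delta$ and $J_0$. Set $R=V^{1/6}$.

The operator $H_{fr}$ conserves the total occupation of every site. A site with $w$ atoms has two states, coupled by $\sqrt w/2$, just like the symmetric states of $w$ coincident atoms. With lengths in units of $R$, each sector of $H_{fr}$ is thus a restriction of some $H_X$. Equation (3) then gives the left inequality.

For the right inequality, we take a minimizer $X$ with ground state $\psi$ and dilate it by $R$. We turn its atoms into disjoint wave packets of integer width $\ell$, with $1\le\ell\le cR$. The essential point is to keep the mean relative positions unchanged.

We first choose successive shifts $u_k=(10\ell j_k,0)$ with $j_k\in\{1,\dots,2M+1\}$. For each sign $\tau=\pm1$, we require the points $x_k+\tau u_k$ to be more than $4\ell$ apart. An earlier atom excludes at most one value of $j_k$ per sign, and only if it lies within $R/2$ of $x_k$. There are at most $M$ such atoms, so a choice is always possible.

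Next we draw a common random sign $\tau$ and a common vector $\xi$, uniform in $[0,1)^2$. Atom $k$ is placed in the lowest orbital of an $\ell\times\ell$ box with its corner at $\lfloor x_k+\tau u_k+\xi\rfloor$, where each coordinate is rounded down. The internal state is $\psi$. Different boxes are more than $2\ell$ apart, so $U$ and $\lambda$ do not contribute.

Each orbital has kinetic energy $-4J\cos[\pi/(\ell+1)]\le-4J+CJ/\ell^2$. The one-body energy therefore exceeds that of $H_X$ by at most $CJ/\ell^2$ per atom.

Now consider a pair at original distance $r$. Its relative position changes by a random vector of length at most $D=C\ell$. This vector has zero mean, because the mean of $\lfloor x+\xi\rfloor$ is $x$ and the sign $\tau$ is symmetric. By (8), the pair is excited with probability at most $\min[1,C(r/R)^{12}]$.

For $r\ge2D$, Taylor's theorem bounds the mean increase of the pair potential by $C(\ell/R)^2(R/r)^8$. For $r<2D$, the new potential is at most $(R/\ell)^6$, and the pair contributes at most $C(\ell/R)^6$. We sum over partners, using that a set of diameter $R$ contains at most $M$ atoms. The total increase is at most $C\ell^2/R^2$ per atom.

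As there are at most $CL^2/R^2$ atoms,

$$e\le-\frac F{R^2}+\frac C{R^2}\Big(\frac J{\ell^2}+\frac{\ell^2}{R^2}\Big).$$

The choice $\ell=\max(1,\lceil(JR^2)^{1/4}\rceil)$ proves (13).

### B. Chemical potential above the band edge

For $\alpha<0$ the ground-state species has a finite density by itself. Constants may now depend on all parameters other than $V$.

Let $\psi_0\ge0$ be a ground state of $H_0$, and let $e_0$ be its limiting energy per site. A weak uniform coherent state shows that $e_0<0$. The inequality

$$H_0\ge\sum_i\big[\alpha\hat n_i^g+\tfrac U2\hat n_i^g(\hat n_i^g-1)\big]$$

then bounds the spatial mean of $\langle\hat n^g\rangle$ from below and that of $\langle(\hat n^g)^2\rangle$ from above. By Cauchy–Schwarz, the mean fraction of occupied sites is at least $c$.

Tile the lattice by squares of side $2\ell$, with $\ell=\lceil V^{1/7}\rceil$. Select the same quadrant in each square, such that the selected quadrants contain on average at least a quarter of the occupied sites.

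Given a Fock configuration, we independently excite at most one atom in each selected quadrant. Each of its $m$ occupied sites is chosen with probability $s/\ell^2$, where $0<s<1/2$. No site is chosen with probability $1-sm/\ell^2\ge1-s$. The trial amplitude is $\psi_0$ times the square root of the probability of the outcome. The energy changes in four ways.

1. The Rabi term of each quadrant is at most $-\sqrt{s(1-s)}\,\langle m\rangle/\ell$.
2. A hop touches at most one selected quadrant. Consider the outcomes that avoid its two sites, with probabilities $p$ and $p'$ before and after the hop. Their overlap is $\sum\sqrt{pp'}\ge\sum\min(p,p')\ge1-2s/\ell^2$. All other outcomes contribute nonpositive energy. The kinetic energy thus rises by at most $C/\ell^2$ per site.
3. Exciting one of $n$ atoms on a site costs $-\Delta+U(\lambda-1)(n-1)$. This adds at most $C/\ell^2$ per site.
4. Selected quadrants are more than $\ell$ apart, so the vdW energy is at most $Cs^2V/\ell^8$ per site.

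Hence $e-e_0\le-(c\sqrt s-Cs^2)/\ell+C/\ell^2$. For a small fixed $s$ this is below $-cV^{-1/7}$.

Conversely, any state with energy at most $CL^2$ satisfies

$$\sum_i(\rho_i^g)^2\le CL^2,\tag{14}$$

since $U>0$ and all other negative terms grow at most linearly in $\rho_i^g$. The Rabi term on site $i$ is at least $-\sqrt{\rho_i^g\rho_i^e}$. With (9a) and Jensen's inequality, every ground state therefore obeys

$$e-e_0\ge-C\sqrt{\bar n_e}+cV\bar n_e^4.$$

Comparison with the trial energy bounds $\bar n_e$ from both sides, so that

$$\boxed{\;e_0-e\asymp V^{-1/7},\qquad\bar n_e\asymp V^{-2/7}\;}\tag{15}$$

These are the exponents predicted for a frozen resonant gas in [8]. Here they hold for the itinerant interacting gas, whether $H_0$ is superfluid or Mott insulating.

### C. Local Rydberg occupation

To pass from energies to spatial distributions, we use the following inequality, derived in Appendix B. For any state, any set of sites $\mathcal A$ and any $0\le s\le1$,

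$$sW_{\mathcal A}+\sum_{i\in\mathcal A}\Big[\big(\sqrt{s(1-s)}-s\Delta_+\big)\rho_i^e-\sqrt{\rho_i^e\rho_i^g}\Big]\le\langle H\rangle-E_L.\tag{16}$$

Here $W_{\mathcal A}$ is the mean vdW energy of the pairs inside $\mathcal A$.

Choose $s$ such that $\gamma=\sqrt{s(1-s)}-s\Delta_+>0$, and take $\mathcal A=\{i:\rho_i^e>4\rho_i^g/\gamma^2\}$. In a ground state, (16) gives $\sum_{\mathcal A}\rho_i^e=o(L^2)$. Apart from sites of negligible total Rydberg weight, we thus have

$$\rho_i^e\le C\rho_i^g.\tag{17}$$

This will let us transfer the delocalization of the mobile species to the immobile one.

## IV. Strong-blockade phase diagram

We begin with $\alpha>0$. By (13), the leading energy is independent of $U$ and $\lambda$, and is constant along lines of fixed $\mu+4J$ and $\Delta-4J$. To this order, the itinerant problem is a sheared copy of the correlated frozen one.

Every ground state satisfies $e(\alpha')\le e(\alpha)+(\alpha'-\alpha)\bar n$ at fixed $\delta$. Taking $\alpha'=\alpha\pm\varepsilon^{3/2}$ and using (12), we find the filling near the vacuum:

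$$\bar n=\left[\frac{9\,\varepsilon}{2\pi^3\zeta(3)\,p_0^2\,V}\right]^{1/3}\big[1+O(\sqrt\varepsilon)\big].\tag{18}$$

Here $V\to\infty$ is taken before $\varepsilon\to0$. This envelope of the staircase involves no assumption on unit cells.

At the other end of this regime, $\alpha\to0$, the excitations become collective. From (3) and (9a),

$$e\ge\alpha\bar n_g-\sqrt{\bar n_g\bar n_e}-\delta_+\bar n_e+cV\bar n_e^4.$$

Write $\bar n_g=x\alpha^{-7/3}V^{-1/3}$ and $\bar n_e=y\alpha^{-1/3}V^{-1/3}$. For small $\alpha$ and $V\to\infty$, Eqs. (11) and (13) give

$$x-\sqrt{xy}-\alpha\delta_+y+cy^4\le-c',$$

with $c,c'>0$ independent of $\alpha$. This bounds $x$ and $y$ away from both zero and infinity. The number of atoms per excitation therefore diverges as

$$\bar n/\bar n_e\asymp(\mu+4J)^{-2}.\tag{19}$$

We now turn to lattice pinning, first for $\alpha>0$ and $V^{-1/3}\le J\le J_0$. Tile the lattice by boxes $B$ of side $b=\lfloor V^{1/6}/2\rfloor$, with atom numbers $\hat N_B$. Incomplete boxes at the boundary contribute $o(L^2)$ to (2). Equations (3), (6) and (7) imply

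$$H\ge K+\mathcal E_{L/R}+\frac\alpha4\sum_B\hat N_B\,\mathbf 1_{\hat N_B>M}.$$

By (13), in a ground state both $\langle K\rangle$ and the expectation of the last sum are at most $C\sqrt J\,V^{-1/2}L^2$.

A box with $\langle\hat N_B\rangle>2M$ obeys $\langle\hat N_B\rangle\le2\langle\hat N_B\mathbf 1_{\hat N_B>M}\rangle$. All such boxes together thus contribute at most $C\sqrt J\,V^{-1/2}L^2$ to $\sum_i(\rho_i^e)^2$.

In each remaining box, set

$$u_i=\sqrt{\rho_i^g},\qquad m_B=\sum_{i\in B}u_i^2\le2M,\qquad D_B=\sum_{\langle ij\rangle\subset B}(u_i-u_j)^2.$$

Cauchy–Schwarz gives $J\sum_BD_B\le\langle K\rangle$, the lattice form of the Hoffmann-Ostenhof inequality [14]. Each $u_i^2$ is at most the average of $u^2$ over its row plus the total variation of $u^2$ along that row. The same holds for its column. Multiplying the two bounds and summing gives Ladyzhenskaya's inequality [15],

$$\sum_{i\in B}u_i^4\le\big(m_B/b+2\sqrt{m_BD_B}\big)^2\le C(b^{-2}+D_B).$$

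Together with (17), this yields

$$\sum_i(\rho_i^e)^2\le C\big(J^{-1/2}V^{-1/2}+V^{-2/3}\big)L^2+o(L^2).$$

On the other hand, (4) and (13) give $\bar n_e\ge-e/\delta_*\ge cV^{-1/3}$. Every ground state therefore satisfies

$$\boxed{\;q\le C\,\big(JV^{1/3}\big)^{-1/2}\qquad(\alpha>0)\;}\tag{20}$$

with $C$ depending only on $\alpha$, $\delta$ and $J_0$.

At $J=0$, in contrast, there is a ground state with definite site occupations. The same box estimate shows that at most $CV^{-1/3}L^2$ sites are occupied, so $q\ge c$ by Cauchy–Schwarz. The frozen limit and the strong-blockade limit thus do not commute, even though they give the same leading energy.

For $\alpha<0$ we apply (16) with $s=1$ and $\mathcal A=\{i:\rho_i^e>\theta\}$, where $0<\theta<1$. Let $\nu_\theta=L^{-2}\sum_{\mathcal A}\rho_i^e$. On $\mathcal A$ we have $(\rho_i^e)^{1/2}\le\theta^{-1/4}(\rho_i^e)^{3/4}$. Hölder's inequality, (14) and (9a) then give

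$$cV\nu_\theta^4\le C\theta^{-1/4}\nu_\theta^{3/4}+o(1),$$

uniformly in $\theta$. Hence $\nu_\theta\le CV^{-4/13}\theta^{-1/13}+o(1)$. Using $L^{-2}\sum_i(\rho_i^e)^2=\int_0^1\nu_\theta\,d\theta$ and (15), we find for every ground state

$$\boxed{\;q\le CV^{-2/91}\qquad(\alpha<0)\;}\tag{21}$$

This exponent is not expected to be optimal. Equations (20) and (21) exclude density waves and supersolids with $q$ of order one, at any fixed $J>0$, $\Delta$ and $\mu\ne-4J$, once $V$ is large enough.

Finally we compare with the decoupled theory. Let $e_H$ be the lowest energy per site over *all* states when $\langle\hat n_i^e\hat n_j^e\rangle$ is replaced by $\rho_i^e\rho_j^e$ in the vdW term. This includes every Gutzwiller state, and it is the problem which RB-DMFT approximates in [3,5]. Appendix C shows that

$$e_H\ge-CV^{-1/3}\ln(1/\alpha)\quad(0<\alpha\le\tfrac12),\qquad e_H\ge e_0-CV^{-3/13}\quad(\alpha<0),\tag{22}$$

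where the first constant is independent of $\alpha$ at fixed $\delta$ and $U$. The exact energy gains are of order $\alpha^{-4/3}V^{-1/3}$ and $V^{-1/7}$. The Hartree approximation thus captures a vanishing fraction of the dressing energy, both on approaching the band edge and throughout $\mu+4J>0$. No enlargement of the unit cell or better treatment of the hopping can repair this.

In conclusion, retaining the Rydberg correlations gives the exact leading energy below the band edge and the exact exponents above it. It also shows that the site-pinned staircase does not extend to fixed finite hopping at strong blockade.

These results are asymptotic. We have not evaluated the constants $C$, so we make no claim about the particular finite interactions simulated in [3]. A small $q$ remains compatible with crystals whose density peaks cover many sites, and we prove neither their presence nor their absence. Off-diagonal long-range order, the line $\mu=-4J$, and the persistence of pinning for $0<J\ll V^{-1/3}$ are also left open.

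## Appendices

### A. Interaction energy of point configurations

For $N\ge2$, let $d_k$ be the distance from $x_k$ to its nearest neighbour. The discs of radius $d_k/2$ around the points are disjoint, so $\sum_kd_k^2\le CS^2$. By Jensen's inequality,

$$\sum_{k<l}v_{kl}\ge\tfrac12\sum_kd_k^{-6}\ge\tfrac12N^4\Big(\sum_kd_k^2\Big)^{-3},$$

which proves (9a).

The main theorem of [13] concerns any nonnegative, completely monotone function of the squared distance. It states that the triangular lattice minimizes the lower limit of the energy per particle among locally finite planar configurations whose density in large centred discs tends to one.

For the potential $r^{-6}$ we use

$$\sum_{(m,n)\ne0}(m^2+mn+n^2)^{-3}=6\zeta(3)\,\frac{4\pi^3}{81\sqrt3}.$$

At density $\rho$, with each pair counted once, the minimal energy per particle is then $c_\triangle\rho^3$. We apply this to the given configuration, repeated with period $S+\sqrt S$. The interaction with the copies is $O(N^2S^{-3})=O(S)$, which proves (9b).

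### B. Conversion of excitations

Let $P$ be the Fock-basis probability distribution of a state. The off-diagonal entries of its density matrix have modulus at most $\sqrt{P(x)P(x')}$. Since those of $H$ are nonpositive, the vector $\sqrt P$ has no higher energy than the original state. This is the standard positivity argument for bosons.

We construct $P'$ by converting each Rydberg atom in $\mathcal A$ to the ground state, independently with probability $s$. We then compare the energies of $\sqrt{P'}$ and $\sqrt P$.

A conversion on a site with $n$ ground-state atoms changes the local diagonal energy by $\Delta+U(1-\lambda)n\le\Delta_+$. No vdW term increases. Pairs inside $\mathcal A$ survive with probability $(1-s)^2\le1-s$, so the vdW energy drops by at least $sW_{\mathcal A}$.

Consider two configurations connected by a hop, or by a Rabi flip outside $\mathcal A$. They have the same excitations in $\mathcal A$, so each conversion pattern has the same probability for both. Their images are connected by the same process, with a matrix element of no smaller modulus. The inequality

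$$\Big(\sum_kx_k\sum_ky_k\Big)^{1/2}\ge\sum_k\sqrt{x_ky_k},$$

applied to the preimages of each pair of final configurations, shows that these energy terms do not increase.

The original Rabi energy at $i\in\mathcal A$ is at least $-\sqrt{\rho_i^e\rho_i^g}$. For the new one, pair the outcomes which differ only in whether site $i$ was converted. They have relative weights $s$ and $1-s$, and are coupled by a matrix element of modulus at least $1/2$. The same inequality bounds the new Rabi energy from above by $-\sqrt{s(1-s)}\,\rho_i^e$.

Adding these changes and using $\langle\sqrt{P'}|H|\sqrt{P'}\rangle\ge E_L$ proves (16).

### C. Bounds on the Hartree energy

We group the sites into classes $y^2/4<\rho_i^e\le y^2$, with $y=1,\frac12,\frac14,\dots$, and let $m_y$ be the fraction of sites in class $y$. Interactions between different classes are positive and can be dropped. By (9a), class $y$ contributes a Hartree energy of at least $cVy^4m_y^4$ per lattice site. The errors sum to $O(VL^{-8})$.

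For $0<\alpha\le1/2$, we drop $K$ but keep the repulsion $U$. A site in class $y$ then contributes a local energy of at least

$$\alpha\rho^g-y\sqrt{\rho^g}+\tfrac U2\big[(\rho^g)^2-\rho^g\big]_+-\delta_+y^2\ge-C\min(y,y^2/\alpha).$$

Sites with $\rho_i^e=0$ contribute a nonnegative amount. Minimizing over $m_y$ bounds the energy of the class from below by $-CV^{-1/3}\min(1,y/\alpha)^{4/3}$. The sum over $y$ gives the first part of (22).

For $\alpha<0$, it suffices to consider states with nonpositive Hartree energy, and these obey (14). We bound $H_0$ by its ground-state energy. By Hölder's inequality, the Rabi and detuning terms of class $y$ are at least $-Cy\,m_y^{3/4}$ per lattice site. Finally,

$$\min_{m\ge0}\big(cVy^4m^4-Cy\,m^{3/4}\big)\ge-C'y^{4/13}V^{-3/13}.$$

The sum over $y$ converges, which proves the second part of (22).
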